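# Suprathreshold driving of a bistable system: existence, shape and position of the signal-to-noise resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study overdamped Brownian motion in a quartic double well under a strong sinusoidal force. Simulations show that its signal-to-noise ratio (SNR) peaks as a function of the driving frequency $\Omega$. We prove that, at weak noise, it does so for every amplitude $A$ above the static threshold, and we find the limiting curve. This curve rises as $\Omega^{2/3}$, jumps to zero at the cut-off frequency, and returns to the input SNR at high frequency. At the cut-off the SNR grows only as the inverse square root of the noise intensity, with an explicit scaling function. For large $A$ and any fixed temperature, the global maximum exceeds the input SNR by a fixed factor. It lies at $\Omega\asymp A^{2/3}$, far below the cut-off, which is of order $A$.

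---

The periodically driven double well is the basic model of stochastic resonance [1]. There the force is too weak to switch the system, and the SNR is optimized over the noise intensity. Devices such as the hysteretic SQUID [2] work in the opposite regime: the force does the switching, noise only disturbs it, and the parameter to optimize is the pump frequency.

Pankratov [3] solved the Fokker–Planck equation numerically for several suprathreshold amplitudes and found a pronounced maximum of the SNR as a function of frequency. Similar optima were then found for a SQUID model [4] and for timing errors in Josephson junctions [5]. Other simulations showed that under strong sinusoidal driving the output SNR can exceed the input SNR [6,7], which is impossible in linear response [7].

Analytical work has mostly concerned other quantities. It covers the deterministic switching delay [8], dynamic symmetry breaking [9], and rigorous estimates of noisy hysteresis loops under slow driving [10]. Spectra near bifurcations of periodic orbits were obtained by formal linearization in [11], and formula (4) below is of that type. To our knowledge, the resonance of [3] has not been proved, and neither its flanks nor the scaling of its position have been derived.

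The aim of this paper is to supply these results for the full nonlinear stochastic model. The long-time limit is always taken before the weak-noise limit.

Consider

$$dx=(\eta x-x^3+A\sin\Omega t)\,dt+\sqrt{2D}\,dW,\qquad T=2\pi/\Omega. \tag{1}$$

The double well is $\eta=1$, with static threshold $A_c=2/(3\sqrt3)$. Values $0\le\eta<1$ will arise by rescaling. The amplitude, frequency and thermal energy of [3] are $4A$, $4\Omega$ and $4D$.

For $D>0$, Eq. (1) has a unique periodic regime, with exponentially decaying covariances that depend continuously on the parameters. We write $\langle\cdot\rangle$ for the average over a period, and $\langle\!\langle\cdot\rangle\!\rangle$ when the ensemble average in this regime is also taken. Positive constants $c,C$ may change from line to line. Put

$$\sigma^2(r)=\lim_{t\to\infty}\frac1t\operatorname{Var}\int_0^t r(x_s,s)\,ds .$$

The output amplitude is $a=2|\langle\!\langle xe^{i\Omega t}\rangle\!\rangle|$, and the noise pedestal at the driving frequency is $S_N=\sigma^2(xe^{i\Omega t})$. The SNR of [1,3] is

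$$SNR=\frac{\pi a^2}{2S_N}=\frac{\pi A^2}{4D}\,G,\qquad G=\frac{2Da^2}{A^2S_N}. \tag{2}$$

The input SNR, $\pi A^2/4D$, does not depend on $\Omega$, so it suffices to study the gain $G$.

We begin with $D=0$. The map $\Phi:x(0)\mapsto-x(T/2)$ is analytic, bounded and strictly decreasing. Its unique fixed point gives a solution $X$ that is antiperiodic, $X(t+T/2)=-X(t)$, and analytic in the parameters. Define

$$\lambda=3X^2-\eta,\qquad \mu=\langle\lambda\rangle,\qquad p(t)=\exp\Big(-\int_0^t(\lambda-\mu)\,ds\Big).$$

The Floquet mode $p$ has period $T/2$. Let $R$ be the antiperiodic primitive of $3Xp$, and set

$$\alpha=\langle p^2\rangle,\qquad \beta=\langle p^{-2}\rangle,\qquad \kappa=\langle pR\,e^{i\Omega t}\rangle .$$

The bound of three periodic solutions in the following lemma is classical [12].

**Lemma 1.** If $\mu\ge0$, then $X$ attracts all solutions. If $\mu<0$, there are exactly two further periodic solutions, $X_+>X$ and $X_-(t)=-X_+(t+T/2)$. They attract all solutions except $X$, and their decay rate is $\mu_+=|\mu|+\langle(X_+-X)^2\rangle$. In all cases $\kappa\ne0$.

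*Proof.* Let $Y\ne X$ be periodic and put $z=p/(Y-X)$. Then $z$ has constant sign, and

$$\dot z=\mu z+\dot R+p^2/z,\qquad\text{so}\qquad -\mu\langle z\rangle=\langle p^2/z\rangle. \tag{3}$$

This forces $\mu<0$. Averaging the derivative of $\ln|Y-X|$ gives $\langle X^2+XY+Y^2\rangle=\eta$, hence $\langle3Y^2-\eta\rangle=-\mu+\langle(Y-X)^2\rangle>0$. Every such $Y$ is therefore attracting. Since the period map $\Pi=\Phi^2$ is increasing and bounded, there is exactly one on each side of $X$ when $\mu<0$.

At a zero of $X$ we have $\dot X=A\sin\Omega t$, so $X$ changes sign exactly twice per period. Thus $R$ is monotone on two complementary half periods, and $pR$ changes sign only at some $t_0$ and at $t_0+T/2$. It follows that $\langle pR\sin\Omega(t-t_0)\rangle\ne0$. ∎

Let $X_*=X$ if $\mu>0$, and $X_*=X_+$ if $\mu<0$. Put $\lambda_*=3X_*^2-\eta$ and $J(t,s)=\exp(-\int_t^s\lambda_*)$, and define

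$$g(t)=\int_t^\infty e^{i\Omega s}J(t,s)\,ds,\qquad G_0=\frac{4|\langle X_*e^{i\Omega t}\rangle|^2}{A^2\langle|g|^2\rangle}. \tag{4}$$

Equivalently, $g$ is the periodic solution of $\dot g=\lambda_*g-e^{i\Omega t}$.

**Theorem 1.** If $\mu\neq0$, then $G=G_0+O\big(\sqrt{D\ln(1/D)}\big)$ as $D\to0$, locally uniformly in $(\eta,A,\Omega)$.

Now let $\eta=1$ and $A>A_c$. We show below that $\mu>0$ at small $\Omega$. For large $\Omega$, multiply the noiseless equation by $\dot X$ and average:

$$\langle\dot X^2\rangle=A\langle\dot X\sin\Omega t\rangle. \tag{5}$$

Hence $X$ has a nonzero first harmonic. Also $\langle X^2\rangle\le\langle\dot X^2\rangle/\Omega^2\le A^2/2\Omega^2$, so $\mu<0$ for $\Omega>\sqrt{3/2}\,A$. The analytic function $\mu$ therefore changes sign at the cut-off frequency

$$\Omega_c=\inf\{\Omega:\mu<0\}.$$

Let $a_c>0$ be the first-harmonic amplitude of $X$ at $\Omega_c$, and let $a_{\rm st}>0$ be that of the quasistatic hysteresis cycle. In (b) and (c) below, $\alpha,\beta,\kappa$ are evaluated at $\Omega_c$.

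**Theorem 2.** Let $\eta=1$ and $A>A_c$.

(a) Let $j<0$ be the first zero of the Airy function. As $\Omega\to0$,

$$G_0\sim\frac{\pi a_{\rm st}^2(A^2-A_c^2)^{5/6}}{3^{7/6}A^2I}\,\Omega^{2/3},\qquad I=\frac1{{\rm Ai}'(j)^4}\int_j^\infty{\rm Ai}(y)^4\,dy .$$

(b) As $\Omega\uparrow\Omega_c$, $G_0$ has a finite positive limit. As $\Omega\downarrow\Omega_c$,

$$G_0\sim\frac{a_c^2\,\alpha}{A^2|\kappa|^2\beta}\,|\mu|\to0 .$$

(c) If $D\to0$ and $\Omega\to\Omega_c$ with $\mu/\sqrt D\to s\in\mathbb R$, then

$$G\sim\frac{a_c^2\sqrt D}{A^2|\kappa|^2\beta\,V(s)},\qquad V(s)=\int\frac{du}{\beta^2\rho_s(u)}\Big[\int_{-\infty}^u(v^2-m_s)\rho_s(v)\,dv\Big]^2 .$$

Here $\rho_s\propto\exp[-(su^2/2+\alpha u^4/4)/\beta]$ is a probability density with second moment $m_s$.

(d) As $\Omega\to\infty$, $G_0=1+O(1/\Omega)$.

These statements imply the resonance. Fix $\Omega_0<\Omega_c$ with $\mu>0$, and any $M>1$. By (a), there is $\Omega_1<\Omega_0$ with $G_0(\Omega_0)>2MG_0(\Omega_1)$. Theorem 1 and (c) then give, for all small $D$,

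$$SNR(\Omega_0)>M\cdot SNR(\Omega_1),\qquad SNR(\Omega_0)>cD^{-1/2}\,SNR(\Omega_c).$$

**Thus, for every $A>A_c$ and all sufficiently small $D$, the SNR has a local maximum in $(0,\Omega_c)$, and its contrast on both sides grows without bound as $D\to0$.** By (d), the SNR later passes through a minimum and rises again.

The two flanks have different origins. Slow driving amplifies the jitter of the switching time. At the cut-off, the mode $p$ becomes soft. It contains only even harmonics, so in the linear approximation it feeds no slow noise into the frequency $\Omega$ until the symmetry is broken. This is why the collapse in (b) is one-sided.

For strong driving the resonance is the global optimum. Let $\Gamma(\omega)$ denote $G_0$ for $\eta=0$, $A=1$, $\Omega=\omega$.

**Theorem 3.** The function $\Gamma$ attains its maximum $G_*$ on a finite set $\mathcal M\subset(0,\infty)$, and $G_*>1$. Let $\eta=1$ and $A\to\infty$ with $DA^{-4/3}\to0$; in particular, $D$ may be any fixed number. Then the SNR eventually attains its supremum over all $\Omega>0$, and every maximizer $\Omega_{\max}$ satisfies

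$$SNR(\Omega_{\max})\sim G_*\frac{\pi A^2}{4D},\qquad \operatorname{dist}(\Omega_{\max}A^{-2/3},\mathcal M)\to0 .$$

In contrast, $\Omega_c=\sqrt{3/2}\,A+O(A^{1/3})$.

We turn to the proofs. Above the cut-off, hopping between $X_+$ and $X_-$ is exponentially slow, and the usual mixing estimates are too weak. We avoid this difficulty by using the Markov chain $Y_n=(-1)^nx(nT/2)$, for which the two orbits form a single attracting cycle. Let $P$ be its transition operator.

Call a function $r$ *invariant* if $r(-x,t+T/2)=r(x,t)$. The observable $xe^{i\Omega t}$ is invariant. Let

$$\mathcal L=\partial_t+(\eta x-x^3+A\sin\Omega t)\partial_x+D\partial_x^2 .$$

For smooth periodic $H$ whose derivatives grow at most polynomially, Itô's formula gives

$$\langle\!\langle\mathcal LH\rangle\!\rangle=0,\qquad \sigma^2(\mathcal LH)=2D\langle\!\langle|\partial_xH|^2\rangle\!\rangle. \tag{6}$$

The drift in (1) has slope at most 1. If $x^0_t$ is the noiseless solution with the same initial point, Itô's formula therefore gives

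$$E|x_t-x_t^0|^q\le C_qD^{q/2} \tag{7}$$

on bounded time intervals, uniformly in that point. The same slope bound gives Wang's Harnack inequality [13]:

$$(Pf(y'))^2\le e^{C|y-y'|^2/D}\,Pf(y),\qquad 0\le f\le1. \tag{8}$$

Indeed, an extra drift of size $C|y-y'|$ pulls one path onto the other before time $T/2$, and (8) follows from Girsanov's theorem and the Cauchy–Schwarz inequality.

**Lemma 2.** Let $Q$ be a convex combination of $P,\dots,P^N$. Suppose that any two laws $Q(y,\cdot)$ and $Q(y',\cdot)$ are at total variation distance at most $1-c$. Then every invariant $r$ satisfies $\sigma^2(r)\le CN\langle\!\langle|r|^2\rangle\!\rangle$, where $C$ depends only on $c$ and an upper bound for $T$.

*Proof.* The difference between $Q^n$ and the stationary average has norm at most $2(1-c)^n$ on $L^\infty$ and at most 2 on $L^1$. By interpolation, $\|(1-Q)^{-1}\|\le C$ on centered $L^2$ functions. We can write $1-Q=(1-P)q(P)$, where the polynomial $q$ has nonnegative coefficients with sum at most $N$. Hence $\|(1-P)^{-1}\|\le CN$.

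Let $\zeta_k$ be the centered integral of $r$ over the $k$th half period, and let $f(y)=E(\zeta_0\mid Y_0=y)$. Invariance and the Markov property give

$$\sum_{k\ge1}E\,\bar\zeta_0\zeta_k=E\big[\bar\zeta_0\,((1-P)^{-1}f)(Y_1)\big].$$

This is at most $CN\,E|\zeta_0|^2$ in modulus, and $E|\zeta_0|^2\le(T/2)^2\langle\!\langle|r|^2\rangle\!\rangle$. ∎

**Proof of Theorem 1.** By (7), the chain $Z_n=x(nT)$ obeys $Z_{n+1}=\Pi(Z_n)+\sqrt D\,\xi_n$, where all conditional moments of $\xi_n$ are uniformly bounded. Let $d$ be the distance to the nearest attracting orbit. Choose $\delta>0$ and $\vartheta<1$ so that, within distance $\delta$, the map $\Pi$ contracts towards each attracting fixed point by a factor $\vartheta$, and expands from the repelling one (if present) by $1/\vartheta$.

*Arrival at the attractor.* Start at distance at least $K\sqrt D$ from the repelling point. Until it exceeds $\delta$, this distance stays above $K\sqrt D\,\vartheta^{-n/2}$, unless $|\xi_n|>cK\vartheta^{-n/2}$ for some $n$. The exceptional event has probability $O(K^{-2})$. Outside it, the chain leaves the $\delta$-neighborhood in $O(\ln(1/D))$ steps. A bounded number of further steps brings it into $\{d\le\delta\}$ with probability $1-O(D)$.

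From there, each step exits this set with probability $O(D^q)$ for every $q$, while the mean square of $d$ contracts geometrically to $O(D)$. So for large $K$ and some $N=O(\ln(1/D))$,

$$\Pr\{d(Z_N)\le K\sqrt D\}\ge c. \tag{9}$$

By (8), this holds for every initial point, with a smaller $c$.

*Stationary moments.* In the periodic regime, (9) gives

$$\Pr(d>\delta)\le(1-c)\Pr(d>\delta)+C_qND^q ,$$

so $\Pr(d>\delta)$ is smaller than every power of $D$. Minkowski's inequality then yields $\|d\|_q\le\vartheta\|d\|_q+C_q\sqrt D$, that is,

$$\|d\|_q\le C_q\sqrt D. \tag{10}$$

By (7) and the slope bound, (10) holds at all times.

*Mixing.* When $\mu<0$, the map $\Phi$ exchanges the two attracting points. In both cases, therefore, $(P^{2N}+P^{2N+1})/2$ puts mass at least $c$ within $O(\sqrt D)$ of $X_*(0)$, from every initial point. By (8), the transition laws from any two points of that neighborhood are at total variation distance at most $1-c$. Lemma 2 thus applies to $Q=(P^{2N+1}+P^{2N+2})/2$.

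*The spectrum.* Put $\hat X=\langle X_*e^{i\Omega t}\rangle$, and let $b$ be a periodic solution of $\dot b=\hat X-X_*e^{i\Omega t}$. In a fixed tube around $X_*$ define

$$H=b(t)+g(t)(x-X_*(t)),$$

and cut it off smoothly and symmetrically outside. If $\mu>0$, then $H$ is invariant. If $\mu<0$, add its mirror image $H(-x,t+T/2)$, taking the two supports disjoint.

The equation for $g$ shows that the invariant remainder

$$r=xe^{i\Omega t}-\hat X+\mathcal LH$$

satisfies $|r|\le Cd^2$. Lemma 2 and (10) give $\sigma^2(r)=O(D^2\ln(1/D))$. Also, (6) gives $\langle\!\langle xe^{i\Omega t}\rangle\!\rangle=\hat X+O(D)$.

At each time in a period, the particle is in the tube of its initial orbit with probability $1-O(D)$. On either orbit, the time average of $|\partial_xH|^2$ is $\langle|g|^2\rangle$. Hence $\sigma^2(\mathcal LH)=2D(\langle|g|^2\rangle+O(D))$. Since $\sigma$ is a seminorm,

$$\sqrt{S_N}=\sqrt{2D\langle|g|^2\rangle}+O\big(D\sqrt{\ln(1/D)}\big).$$

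All constants can be chosen locally uniformly in the parameters. Substitution in (2) proves the theorem. ∎

**Proof of Theorem 2(a).** The Airy description of the fold is classical [8,14]. We need in addition to control $g$ through the entire jump.

Put $\nu=\Omega^{1/3}$, $B=(A^2-A_c^2)^{1/2}$ and $\theta_f=\arcsin(A_c/A)$. Measure time from the phase $\theta_f$; this changes $g$ only by a constant phase factor. Then $y=X+1/\sqrt3$ obeys

$$\dot y=\sqrt3y^2-y^3+f(t),\qquad f=A\sin(\theta_f+\Omega t)-A_c,\qquad \lambda=3y^2-2\sqrt3y .$$

Fix $\Omega t_2\in(0,\pi/2-\theta_f)$, and work on the half period $[t_2-T/2,t_2]$.

At its beginning the left equilibrium is the only one. By Tikhonov's theorem [14], $X$ follows this stable branch up to any fixed phase short of the fold. On the remaining interval, direct substitution shows that the two bounds below are barriers for small $c$ and large $C$. Thus, for $t\le0$,

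$$-C(\Omega|t|+\nu^2)^{1/2}\le y\le-c(\Omega|t|)^{1/2},\qquad \lambda\ge c(\Omega|t|)^{1/2}. \tag{11}$$

Put $\tau=\nu t$. Every limit of $y/\nu$ solves $Y'=\sqrt3Y^2+B\tau$ and is nonpositive for $\tau\le0$. The only such solution is

$$Y=-\frac{\psi'}{\sqrt3\,\psi},\qquad \psi={\rm Ai}(-k\tau),\qquad k^3=\sqrt3B,$$

because any admixture of ${\rm Bi}$ makes $Y$ positive as $\tau\to-\infty$. Convergence is locally uniform for $\tau<|j|/k$.

Fix $M$ large and $\delta$ small. Define $t_1=\tau_1/\nu$ by $Y(\tau_1)=M$, and define $t_3$ by $y(t_3)=\sqrt3-\delta$. On $[t_1,t_3]$ the velocity satisfies $v=\dot y\ge y^2(\sqrt3-y)$, so $t_3=O(1/\nu)$. On $[t_3,t_2]$ we have $\lambda\ge c$.

The only expansion in each half period is therefore by a factor $e^{O(1/\nu)}$, and it is preceded by a contraction $e^{-c/\Omega}$. This proves that $\mu>0$ for small $\Omega$, and that $|g|\le C$ on $[t_3,t_2]$. It also shows that $X$ converges to the quasistatic cycle away from the jumps.

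On $[t_1,t_3]$, the equation $\dot v=-\lambda v+\dot f$ gives

$$J(t,s)=\frac{v(s)}{v(t)}\exp\Big(-\int_t^s\frac{\dot f}{v}\Big),\qquad 0\le\int_{t_1}^{t_3}\frac{\dot f}{v}\,dt\le C\Omega\int\frac{dy}{v^2}\le CM^{-3}+o(1).$$

Insert this in (4), using $\Omega t_3\to0$ and $v(t_3)=O(\delta)+o(1)$. We obtain $|gv|\le C$ on $[t_1,t_3]$, and

$$|g(t_1)|\,v(t_1)=\sqrt3+O(\delta+M^{-3})+o(1).$$

The part after $t_1$ is negligible for large $M$:

$$\nu^5\int_{t_1}^{t_2}|g|^2dt\le C\nu^5\int_{y(t_1)}^{y(t_3)}\frac{dy}{v^3}+o(1)\le CM^{-5}+o(1).$$

For $t\le t_1$, (11) gives

$$g(t)=J(t,t_1)g(t_1)+O\big(\nu^{-1}(1+|\tau|)^{-1/2}\big).$$

The squared integral of the error is $O(\nu^{-3}\ln(1/\nu))$. Moreover, $J(t,t_1)\to\psi(\tau)^2/\psi(\tau_1)^2$, with the integrable bound $C_Me^{-c|\tau|^{3/2}}$.

Finally, $v(t_1)/\nu^2\to Y'(\tau_1)$, and $\psi(\tau_1)^2Y'(\tau_1)\to k^2{\rm Ai}'(j)^2/\sqrt3$ as $M\to\infty$. Letting $\Omega\to0$, then $\delta\to0$ and $M\to\infty$, we find

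$$\nu^5\int_{t_2-T/2}^{t_2}|g|^2dt\to9Ik^{-5}.$$

Hence $\langle|g|^2\rangle\sim9Ik^{-5}\Omega^{-2/3}/\pi$, which proves (a). ∎

**Proof of Theorem 2(b).** Below the cut-off, antiperiodicity gives

$$g(t)=\frac1{1+e^{-\mu T/2}}\int_t^{t+T/2}e^{i\Omega s}J(t,s)\,ds .$$

This is continuous through $\mu=0$ and is not identically zero. Together with $a_c>0$, this proves the first assertion.

Above the cut-off, $X_+-X\to0$, because $X$ is the only periodic solution at $\Omega_c$. Hence $z=p/(X_+-X)\to\infty$ uniformly. Put $z_0=\langle z\rangle$. The first equation in (3) shows that $z/z_0\to1$. The second then gives $|\mu|z_0^2\to\alpha$, and the first in turn gives $z=z_0+O(1)$. Consequently

$$\lambda_*-\lambda=2\dot R/z_0+O(|\mu|),\qquad \mu_+\sim2|\mu|.$$

With a suitable normalization, the periodic Floquet mode of $X_+$ is therefore

$$p_+=p\,\big(1-2R/z_0+O(|\mu|)\big).$$

Since $\langle pe^{i\Omega t}\rangle=0$, we have $\langle p_+e^{i\Omega t}\rangle=-2\kappa/z_0+O(|\mu|)$. Now

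$$\frac d{dt}(gp_+)=\mu_+gp_+-p_+e^{i\Omega t}, \tag{12}$$

so $gp_+=\langle p_+e^{i\Omega t}\rangle/\mu_++O(1)$. As $\kappa\ne0$, this gives $\langle|g|^2\rangle\sim|\kappa|^2\beta/(\alpha|\mu|)$, which proves (b). ∎

**Proof of Theorem 2(c).** Put $\varepsilon=D^{1/4}$, so that $\mu=O(\varepsilon^2)$. The variable $w=(x-X)/p$ obeys

$$dw=(-\mu w-\dot Rw^2-p^2w^3)\,dt+\sqrt{2D}\,p^{-1}dW .$$

Introduce $m=w+Rw^2+R^2w^3$. This is an increasing function of $w$, and $|m|\ge\frac34|w|$. Itô's formula gives

$$dm=\big[-\mu m-p^2m^3+O(w^4+|\mu|w^2+D)\big]dt+\sqrt{2D}\,p^{-1}(1+O(w))\,dW \tag{13}$$

for bounded $w$. For large $w$ the remainders grow polynomially.

*Moments.* At $\Omega_c$ the orbit $X$ attracts all solutions, and $\Pi$ is bounded. Fix a small $\delta$. By (7) and the Markov property, there is $t_\delta$ such that, for $\Omega$ near $\Omega_c$ and any initial point, $\Pr(|w_t|>\delta)$ is smaller than every power of $D$, uniformly in $t\ge t_\delta$. All moments of $w_t$ are then uniformly bounded as well.

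Apply Itô's formula to $m^{2q}$. Young's and Jensen's inequalities give, for $t\ge t_\delta$,

$$\frac d{dt}Em^{2q}\le-c\,(Em^{2q})^{1+1/q}+C\varepsilon^{2q+2}.$$

Thus $u=m/\varepsilon$ has uniformly bounded moments for $t\ge\varepsilon^{-2}$, whatever the initial point.

*Mixing.* By (13) and periodic averaging [15], on the time scale $\varepsilon^{-2}$ the process $u$ converges in law, uniformly for bounded initial data, to the diffusion with generator

$$L_s=-(su+\alpha u^3)\partial_u+\beta\partial_u^2 .$$

Run two independent copies of (1). At time $\varepsilon^{-2}$, both lie in a fixed bounded $u$-interval with probability at least $1/2$. The limiting diffusion is nondegenerate, so their order is reversed after a further time $\varepsilon^{-2}$ with probability at least $c$. The paths are continuous, so they have then met, and we may glue them together. Lemma 2 applies with $N=O(\varepsilon^{-2})$, giving

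$$\sigma(r)\le C\varepsilon^{-1}\langle\!\langle|r|^2\rangle\!\rangle^{1/2}. \tag{14}$$

*Reduction to $m^2$.* In the rest of this proof, remainders are measured in the stationary $L^2$ norm, using the moment bounds. We have $x=X+pm-pRm^2+O(\varepsilon^3)$. With $\hat X=\langle Xe^{i\Omega t}\rangle$, choose zero-mean periodic functions satisfying

$$\dot b_0=\hat X-Xe^{i\Omega t},\qquad \dot b_1=-pe^{i\Omega t},\qquad \dot b_2=pRe^{i\Omega t}-\kappa ,$$

where $\kappa$ is taken at the current frequency. The function $H=b_0+b_1m+b_2m^2$ is invariant, and (13) gives

$$xe^{i\Omega t}=\hat X-\kappa m^2-\mathcal LH+O(\varepsilon^3).$$

By (6) and (14), $a\to a_c$ and $\sqrt{S_N}=|\kappa|\,\sigma(m^2)+O(\varepsilon^2)$.

*The variance of $m^2$.* For smooth $F$ with polynomially bounded derivatives, put

$$\tilde F=F(u)+\varepsilon^2\big[b_3u^3F'(u)-b_4F''(u)\big],\qquad \dot b_3=p^2-\langle p^2\rangle,\quad \dot b_4=p^{-2}-\langle p^{-2}\rangle.$$

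Equation (13) yields $\mathcal L\tilde F=\varepsilon^2L_sF+o(\varepsilon^2)$. By (6), every limit of the stationary law of $u$ is invariant for $L_s$, and hence equals $\rho_s$. This holds at every phase, since $u$ changes by $o(1)$ in one period.

Now take the even solution of $L_sF=m_s-u^2$, given by

$$F'(u)=-\frac1{\beta\rho_s(u)}\int_{-\infty}^u(v^2-m_s)\rho_s(v)\,dv .$$

Its derivatives are polynomially bounded, and $\tilde F$ is invariant. We have $m^2=\varepsilon^2m_s-\mathcal L\tilde F+o(\varepsilon^2)$. By (14), the remainder contributes $o(\varepsilon)$ to $\sigma$. By (6),

$$\sigma^2(m^2)\sim2\varepsilon^2\beta\int F'^2\rho_s\,du=2\sqrt D\,\beta V(s).$$

Substitution in (2) proves (c). ∎

**Proof of Theorem 2(d).** As $\Omega\to\infty$, we have $\mu\to-1$, so $\mu_+\ge1/2$. Both $X_+$ and $\dot X_+$ are bounded, so $X_+$ varies by $O(1/\Omega)$. Hence $p_+=1+O(\Omega^{-2})$, and (12) gives

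$$g=\frac{e^{i\Omega t}}{\mu_+-i\Omega}+O(\Omega^{-2}).$$

Also $\dot X_+=A\sin\Omega t+{\rm const}+O(1/\Omega)$, so the first-harmonic amplitude is $A/\Omega+O(\Omega^{-2})$. Equation (4) gives (d). ∎

**Proof of Theorem 3.** Measure $x$ in units of $A^{1/3}$ and $t$ in units of $A^{-2/3}$. The gain is unchanged, and we obtain (1) with unit amplitude, frequency $\omega=\Omega A^{-2/3}$, $\eta=A^{-2/3}$, and noise intensity $DA^{-4/3}$. We again call this intensity $D$, so that $\eta,D\to0$.

At $\eta=0$ we have $\mu=3\langle X^2\rangle>0$. Theorem 1 therefore gives $G\to\Gamma$ uniformly on compact sets of $\omega$. We must exclude small and large $\omega$ uniformly in $\eta$ and $D$, and show that $\Gamma$ exceeds 1.

*A lower bound on the noise.* For every smooth periodic $\phi(t)$,

$$\frac{S_N}{2D}\ge\frac{|\langle\phi e^{i\omega t}\rangle|^2}{\langle\!\langle|\dot\phi+(3x^2-\eta)\phi|^2\rangle\!\rangle}. \tag{15}$$

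This is a Cramér–Rao bound of the kind used in fluctuation–response inequalities [16]. To prove it, cut $\phi$ off near $t=0$ so that $\phi(0)=0$; this does not affect long-time averages. Shifting $W$ in the direction with derivative $U=[\dot\phi+(3x^2-\eta)\phi]/\sqrt{2D}$ displaces $x_t$, to first order, by $\phi(t)$. Gaussian integration by parts [17] gives

$$E\Big[\int_0^txe^{i\omega s}ds\int_0^tU\,dW\Big]=\int_0^t\phi e^{i\omega s}ds .$$

The Cauchy–Schwarz inequality and the limit $t\to\infty$ yield (15).

*Small $\omega$.* Itô's formula and Young's inequality give

$$\frac d{dt}Ex^4\le-(Ex^4)^{3/2}+C(\sin^2\omega t+\eta^3+D^{3/2}).$$

In particular, $Ex^4\le C$ and $a\le C$. Suppose $\delta=\omega^{3/5}+\eta^{3/2}+D^{3/4}\le1$. Integrating the inequality from $\omega t=-2\delta$ gives

$$Ex^4\le C(\delta^{4/3}+\omega^2/\delta^2)\le C\delta^{4/3}\qquad\text{for }|\omega t|\le\delta .$$

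In (15), take the periodic extension of $\phi=e^{-i\omega t}\chi(\omega t/\delta)$, where $\chi\ge0$ is a smooth bump on $[-1,1]$. The numerator is at least $c\delta^2$, and the denominator is at most $C\delta^{7/3}$. Thus

$$G\le C(\omega^{1/5}+\eta^{1/2}+D^{1/4}). \tag{16}$$

*Large $\omega$.* Taking $\phi=e^{-i\omega t}$ in (15) gives $G\le a^2(\omega^2+C)$. Apply (6) to $H=(x+\omega^{-1}\cos\omega t)^2$. This gives

$$\langle\!\langle(x+\omega^{-1}\cos\omega t)(x^3-\eta x)\rangle\!\rangle=D,$$

and so $\langle\!\langle x^4\rangle\!\rangle\le C(\eta+D+1/\omega)$. The first harmonic of the averaged equation (1) gives $\omega a\le1+2\langle\!\langle|x^3-\eta x|\rangle\!\rangle$. Hence, for $\omega\ge1$,

$$G\le1+C(\eta+D+1/\omega)^{3/4}. \tag{17}$$

*Gain above unity.* At $\eta=0$, put $\theta=\omega t$, $X=y/\omega$, $g=\gamma/\omega$ and $h=\omega^{-3}$. Then

$$y'=\sin\theta-hy^3,\qquad \gamma'=3hy^2\gamma-e^{i\theta}.$$

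Differentiation is invertible on antiperiodic functions, so the implicit function theorem gives convergent expansions in $h$:

$$y=-\cos\theta+h\big(\tfrac34\sin\theta+\tfrac1{12}\sin3\theta\big)+h^2\big(\tfrac58\cos\theta+\dots\big)+O(h^3),$$

$$\gamma=ie^{i\theta}+h\big(\tfrac32e^{i\theta}+\tfrac14e^{3i\theta}-\tfrac34e^{-i\theta}\big)+h^2\big(-\tfrac{15i}8e^{i\theta}+\dots\big)+O(h^3).$$

The dots denote other harmonics, which do not contribute at this order. The squared first-harmonic amplitude of $y$ is $1-\frac{11}{16}h^2+O(h^3)$, while $\langle|\gamma|^2\rangle=1-\frac78h^2+O(h^3)$. Therefore

$$\Gamma(\omega)=1+\frac3{16\,\omega^6}+O(\omega^{-9}).$$

By (16) at $\eta=0$, $\Gamma\to0$ as $\omega\to0$. The analytic function $\Gamma$ thus attains a maximum $G_*>1$, at finitely many points. By (16) and (17), $G<(1+G_*)/2$ outside a fixed compact set of $\omega$ once $\eta$ and $D$ are small. Uniform convergence on that set proves the statements about the maximum.

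*The cut-off.* Return to the original units. At $\Omega_c$ we have $\langle X^2\rangle=1/3$, so $a_c\le\sqrt{2/3}$. Also $\max|X|\le CA^{1/3}$. The first harmonic of the noiseless equation gives

$$A\le\Omega_ca_c+2\langle|X^3-X|\rangle\le\sqrt{2/3}\,\Omega_c+CA^{1/3}.$$

Together with $\Omega_c\le\sqrt{3/2}\,A$, this completes the proof. ∎

In conclusion, the frequency resonance observed in [3] occurs at weak noise for every suprathreshold amplitude, and its limiting shape is given by (4). The SNR is proportional to $1/D$ on both sides of the cut-off, but only to $1/\sqrt D$ at the cut-off itself. In particular, Theorem 1 establishes the low-temperature growth of the SNR above the cut-off, which the computations of [3] could not reach.

For strong driving, the best frequency scales as $A^{2/3}$, and the output SNR there exceeds the input SNR. This optimum is determined by the monostable quartic potential, so it depends at leading order on neither the barrier nor the cut-off. We have not proved that the peak is unique, and we have not evaluated $G_*$ or $\mathcal M$ numerically.

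**References**

[1] L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[2] K. K. Likharev, *Dynamics of Josephson Junctions and Circuits* (Gordon and Breach, 1986).

[3] A. L. Pankratov, Phys. Rev. E **65**, 022101 (2002); arXiv:cond-mat/0103448.

[4] A. L. Pankratov, *Optimal pump frequency for ac hysteretic SQUID*, arXiv:cond-mat/0211549.

[5] A. L. Pankratov and B. Spagnolo, Phys. Rev. Lett. **93**, 177001 (2004).

[6] P. Hänggi, M. E. Inchiosa, D. Fogliatti and A. R. Bulsara, Phys. Rev. E **62**, 6155 (2000).

[7] J. Casado-Pascual, C. Denk, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, Phys. Rev. E **67**, 036109 (2003).

[8] P. Jung, G. Gray, R. Roy and P. Mandel, Phys. Rev. Lett. **65**, 1873 (1990).

[9] T. Tomé and M. J. de Oliveira, Phys. Rev. A **41**, 4251 (1990).

[10] N. Berglund and B. Gentz, Nonlinearity **15**, 605 (2002).

[11] K. Wiesenfeld, J. Stat. Phys. **38**, 1071 (1985).

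[12] A. Lins Neto, Invent. Math. **59**, 67 (1980).

[13] F.-Y. Wang, *Harnack Inequalities for Stochastic Partial Differential Equations* (Springer, 2013).

[14] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

[15] R. Z. Khasminskii, Theory Probab. Appl. **8**, 1 (1963).

[16] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).

[17] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).
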